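\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\head}[1]{\medskip\noindent\textsc{#1}\ }

\title{Hamiltonicity of sparse Bluetooth networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $n$ uniform points on the $d$-dimensional torus, and let each of them connect to $c$ points chosen at random among those within distance $r$. Write $m$ for the expected number of points in a ball of radius $r$. For every fixed $c\ge4$ and $d\ge1$, and $m\gg\log n$, we prove that the resulting Bluetooth graph has a Hamilton cycle with probability $\exp(-a\,n\,m^{-(c-1)^2})+o(1)$, where $a=a(c,d)$ is explicit. With high probability, the only obstruction is a set of $c$ vertices that all have the same $c$ neighbors. In contrast with the Erd\H os--R\'enyi graph and the random geometric graph, Hamiltonicity arrives later than $2$-connectivity, by a power of $n$.
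\end{abstract}

\section{Introduction and results}

Let $V$ consist of $n$ independent uniform points of the torus $[0,1]^d$, and let $r=r_n\le\sqrt d/2$. Two points \emph{see} each other if their Euclidean distance on the torus is at most $r$. This relation defines the random geometric graph $G_n(r)$. Each vertex independently chooses $c$ of the vertices it sees, uniformly and without replacement (all of them if there are fewer than $c$). Joining every vertex to its choices gives the \emph{Bluetooth graph}, or \emph{irrigation graph}, $\Gamma=\Gamma_n(r,c)$. We let $m$ be $n$ times the volume of a ball of radius $r$. Thus $m=nv_dr^d$ for $r\le1/2$, where $v_d$ is the volume of the unit ball of $\R^d$. An event holds \emph{with high probability (whp)} if its probability tends to one as $n\to\infty$.

The model describes a sparse network built without coordination, and one wants to know how little visibility and how few choices give it a useful spanning structure. Most of the work has concerned connectivity. Dubhashi et al.\ \cite{DJHPS} showed that two choices suffice when $r$ is constant, and Crescenzi et al.\ \cite{CNPP} that $O(\log(1/r))$ choices suffice when $m\ge C\log n$. Broutin, Devroye, Fraiman and Lugosi \cite{BDFL} found the threshold in $c$ when $m$ is a large multiple of $\log n$. For $m\asymp n^\delta$, their lower bound shows that $\Gamma$ is whp disconnected if $c<\delta^{-1/2}$. Broutin, Devroye and Lugosi \cite{BDL} proved that $(1+\eps)\delta^{-1/2}+O_d(1)$ choices make it connected when $\delta$ is small. They also asked for the threshold radius, the obstruction and the limit law when the budget $c$ is fixed.

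We answer these three questions for a much stronger property, the existence of a Hamilton cycle. Hamiltonicity is understood for the two models from which $\Gamma$ is built. The graph $G_n(r)$ becomes Hamiltonian when it becomes $2$-connected \cite{BBKMW,MPW}; the proofs rely on its large cliques, which $\Gamma$ does not have. When all points see each other, $\Gamma$ is the $c$-out random graph. This was shown to be Hamiltonian for $c\ge23$ by Fenner and Frieze \cite{FF}, for $c\ge5$ by Frieze and \L uczak \cite{FL}, for $c\ge4$ by Cooper and Frieze \cite{CF}, and for $c\ge3$ by Bohman and Frieze \cite{BF}. Frieze and Johansson \cite{FJ} treated host graphs of minimum degree $(1/2+\eps)n$, for large $c$. We know of no earlier Hamiltonicity result for bounded $c$ and $r\to0$.

\head{main results.}
A \emph{trap} is a pair $(S,T)$ of disjoint sets of $c$ vertices such that every vertex of $S$ has neighborhood exactly $T$ in $\Gamma$. If $n>2c$, a trap rules out a Hamilton cycle, because the $2c$ edges of the cycle at $S$ would be all of its edges at $T$. With $x_1=0$, put
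\[
\rho=v_d^{1-2c}\int_{(\R^d)^{2c-1}}\prod_{i,j=1}^c\mathbf 1_{\{|x_i-y_j|\le1\}}\,dx_2\cdots dx_c\,dy_1\cdots dy_c,
\qquad a=(c!)^{c-2}e^{-c^2}\rho ,
\]
and let $\mu_n=a\,n\,m^{-(c-1)^2}$.

\begin{theorem}\label{thm:main}
Fix $c\ge4$ and $d\ge1$, and suppose that $m/\log n\to\infty$. Then whp $\Gamma_n(r,c)$ is Hamiltonian if and only if it has no trap. Moreover,
\[
\PP\bigl(\Gamma_n(r,c)\text{ is Hamiltonian}\bigr)=e^{-\mu_n}+o(1).
\]
\end{theorem}

The threshold is therefore $m\asymp n^{1/(c-1)^2}$, and it is coarse. In the setting of \cite{BDL}, where $r\sim\gamma n^{-(1-\delta)/d}$, we get for every $c\ge4$
\[
\lim_{n\to\infty}\PP(\Gamma\text{ is Hamiltonian})=
\begin{cases}
0&\text{if }c<1+\delta^{-1/2},\\
\exp\bigl(-a\,(v_d\gamma^d)^{-1/\delta}\bigr)&\text{if }c=1+\delta^{-1/2},\\
1&\text{if }c>1+\delta^{-1/2}.
\end{cases}
\]
In every dimension, the critical budget for a spanning ring thus exceeds the lower bound for connectivity by just one. The next result shows that the threshold is not that of $2$-connectivity.

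\begin{theorem}\label{thm:two}
Fix $c\ge4$ and $d\ge1$. If $n^{1/(c(c-1))}\ll m\ll n^{1/(c-1)^2}$, then whp $\Gamma_n(r,c)$ is $2$-connected and not Hamiltonian.
\end{theorem}

\head{remarks and open questions.}
We do not settle the case $c=3$. It has a second obstruction, whose expected count has the same order $nm^{-4}$ as that of traps: five vertices of degree three with two common neighbors. We conjecture that there are no others, so that the threshold is still $n^{1/4}$, with a different constant in the limit law. The case $c\to\infty$ also remains open.

The proof uses the theorem of Bohman and Frieze \cite{BF}, the local matching algorithm of Nguyen and Onak \cite{NO}, and P\'osa's rotations \cite{Posa}. Setting aside the last choice of some vertices is also an idea of \cite{BF}. The ladders of Section~\ref{sec:jumpers} are a variant of the absorbers in \cite{KO,Mont}, and the cell-by-cell growth used to build them is in the spirit of \cite{BDL}.

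\section{Proof sketch}

Divide the torus into congruent cubes of side $1/\lceil2\sqrt d/r\rceil$, called \emph{cells}. Two cells are adjacent if they touch, and distances between cells refer to this adjacency. Points in equal or adjacent cells see each other, and an edge joins cells at distance $O(1)$. By Chernoff's bound, with probability $1-n^{-\omega(1)}$ every vertex sees $(1+o(1))m$ vertices and every cell contains $\Theta(m)$ vertices. We condition on this event and, except in Lemma~\ref{lem:poisson}, fix the positions.

Write the choices of $v$, in random order, as $f_1(v),\dots,f_c(v)$. The \emph{arc} from $v$ to $f_i(v)$ has \emph{label} $i$. The arcs with labels at most $3$ form a subgraph $\Gamma^{(3)}$ distributed as $\Gamma_n(r,3)$. Connectivity and distances ignore directions. Two opposite arcs count separately and form a cycle of length two.

The \emph{excess} of a vertex set is the number of arcs it spans minus its size. Given any other arcs, $f_i(v)$ takes a specified value with probability at most $2/m$. Hence, for fixed $k$ and $e$,
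\begin{equation}\label{eq:excess}
\EE\,\#\{\text{connected sets of size at most $k$ and excess at least $e$}\}=O(nm^{-1-e}).
\end{equation}

Constants depend on $c$ and $d$ unless stated otherwise, and ``polylog'' means $\log^{O(1)}m$. We write \emph{wvhp} for ``with probability $1-m^{-\omega(1)}$''. When $n\le m^{c^2}$, polynomially many such events hold simultaneously wvhp.

\begin{lemma}\label{lem:sparse}
Suppose that $n\le m^{c^2}$. There are constants $K$ and $\kappa>0$ for which the following statements hold whp, for any fixed $K'$. Call a set \emph{thin} if it has at most $\kappa m$ vertices in each cell.
\begin{enumerate}
\item[(a)] The maximum degree is at most $\log^2m$. (This holds wvhp.)
\item[(b)] Every thin connected set $X$ with $|X|>K$ spans at most $1.01|X|$ arcs.
\item[(c)] No cell meets $c^2$ disjoint connected sets of positive excess and size at most $K'$.
\item[(d)] If $\mu_n=O(1)$, every connected set of size at most $K'$ has excess at most $c(c-2)$.
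\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Chernoff's bound, and (d) from \eqref{eq:excess}. For (c), the counting behind \eqref{eq:excess} gives $O(m^{-c^2})$ such families per cell in expectation, and there are $O(n/m)$ cells.

For (b), the expected number of trees of arcs on $s$ vertices is at most $nC^s$. Indeed, choose a root, a plane tree, a label and a direction for each arc, and one of at most $2m$ positions for each further vertex. If the vertex set $X$ of the tree spans more than $1.01s$ arcs, then at least $s/100$ other arcs with tails in $X$ land in $X$. For thin $X$, each does so with conditional probability at most $\min(2s/m,C\kappa)$. So (b) fails with probability at most
\[
n\sum_{s>K}(2^cC)^s\min(2s/m,C\kappa)^{s/100}.
\]
Splitting the sum at $s=\sqrt m$ shows that this is $o(1)$ for small $\kappa$ and large $K$.
\end{proof}

A \emph{linear forest} $F$ is a union of disjoint paths, which may be single vertices. A vertex $v$ of $F$ carries $2-\deg_Fv$ \emph{holes}, and is an \emph{end} if it carries at least one.

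\head{sketch of the proof.}
We start from a linear forest with few holes and remove them in pairs. Rotations can take a hole to a positive fraction of the vertices of some cell. However, we cannot choose that cell, and it may change each time another hole moves. Two holes might therefore never come within sight of each other. This is the main difficulty created by the geometry, and the last three steps deal with it.

\begin{itemize}
\item \textsc{traps.} (Section~\ref{sec:traps}). Their number is asymptotically Poisson, and nothing else prevents us from covering a bounded set by interior vertices of paths.
\item \textsc{freezing the dense spots.} (Section~\ref{sec:freeze}). We hide some arcs and cover the small dense subgraphs once and for all. The rest of the graph expands.
\item \textsc{a forest with few holes.} (Section~\ref{sec:forest}). A local algorithm leaves only a small fraction of holes in every cell.
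\item \textsc{building jumpers.} (Section~\ref{sec:jumpers}). We reserve paths whose two ends can be placed in any cells within distance $\log^2m$.
\item \textsc{thinning out the holes.} (Section~\ref{sec:thin}). While a cell has many holes, two of them meet by the pigeonhole principle. This leaves polylog holes per cell.
\item \textsc{closing the cycle.} (Section~\ref{sec:final}). We sweep through the torus and join the remaining ends with the jumpers.
\end{itemize}

\section{Traps: the only local obstruction}\label{sec:traps}

\begin{lemma}\label{lem:poisson}
If $m/\log n\to\infty$, then $\PP(\Gamma\text{ has no trap})=e^{-\mu_n}+o(1)$.
\end{lemma}

\begin{proof}
Passing to a subsequence, assume that $\mu_n\to\mu\in[0,\infty]$. A trap is connected and has excess at least $c(c-2)=(c-1)^2-1$, so \eqref{eq:excess} settles the case $\mu=0$. Otherwise $r\to0$.

Fix $k$. Call $(S,T)$ feasible if every vertex of $S$ sees every vertex of $T$. The expected number of $k$-tuples of disjoint feasible pairs is asymptotic to $(\rho nm^{2c-1}/c!^2)^k$. Conditioning on an event of probability $1-n^{-\omega(1)}$ does not change this. For such a tuple, a vertex of $S$ chooses the corresponding set $T$ with probability $(1+o(1))c!/m^c$. The other vertices avoid all the sets $S$ with probability $e^{-c^2k}+o(1)$, since every vertex has expected in-degree $c+o(1)$. The choices of the vertices in the sets $T$ affect only the $o(1)$ term. Disjoint traps thus contribute $(1+o(1))\mu_n^k$ to the $k$th factorial moment of the number of traps.

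Let $(S,T)$ and $(S',T')$ be distinct traps that share a vertex. If $S$ meets $S'$, then $T=T'$ and the excess of the union is at least $(c-1)(c+1)-c$. Otherwise the union spans at least $2c^2$ arcs on at most $4c-1$ vertices. In both cases the excess is larger than $c(c-2)$, and this persists in any connected superset. Counting as in \eqref{eq:excess}, tuples with an overlap contribute $O(1/m)$ if $\mu<\infty$, and overlapping pairs always contribute $O(\mu_n/m)$. The method of moments (for $\mu<\infty$) and Chebyshev's inequality (for $\mu=\infty$) finish the proof.
\end{proof}

Let $x$ be an end of a linear forest $F$. Let $w$ be a neighbor of $x$ in a host graph, with $xw\notin F$ and $w$ not isolated in $F$. A \emph{rotation} with \emph{pivot} $w$ adds $xw$ and deletes an edge $ww'$ of $F$, so that the result is a linear forest. If $w$ is on the path of $x$, then $w'$ must precede $w$ as seen from $x$. Otherwise any edge of $F$ at $w$ may be deleted. A hole moves from $x$ to $w'$, and the next rotation starts from $w'$.

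Fix a set $S_0$ of ends and a set of permitted pivots. Let $S_t$ be the set of vertices that a hole starting in $S_0$ can reach by at most $t$ rotations. The following is P\'osa's observation \cite{Posa}.

\begin{lemma}\label{lem:posa}
If a permitted pivot $w$ is adjacent to $x\in S_t$ and is not isolated in $F$, then $w\in S_{t+1}\cup N_F(S_{t+1})$.
\end{lemma}

\begin{proof}
Assume that $w\notin S_t\cup N_F(S_t)$, and bring the hole to $x$. Every deleted edge has an end in $S_t$, and degrees change only in $S_t$. So $w$ still has exactly its original edges. Rotating with pivot $w$ puts one of its $F$-neighbors in $S_{t+1}$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $c\ge4$ and $A\subset V$. Suppose that $\Gamma$ has no trap and that every connected set of size at most $3|A|$ has excess at most $c(c-2)$. Then $\Gamma$ contains a linear forest whose edges all meet $A$ and in which every vertex of $A$ has degree two.
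\end{lemma}

\begin{proof}
Among linear forests on $V$ whose edges all meet $A$, let $F$ maximize $\sum_{v\in A}\deg_Fv$. Suppose that $x\in A$ is an end, and let $R$ be the set of vertices that its hole can reach, with all pivots permitted. By maximality, the moving hole stays in $A$ and is never adjacent to an end of another path. In particular, every forest reached is also a maximizer.

Let $P_1\ni x,P_2,\dots,P_k$ be the paths of $F$ that meet $R$, and let $X$ be the union of their vertex sets. By Lemma~\ref{lem:posa}, $X$ contains all neighbors of $R$. It is connected, and $|X|\le3|A|$. At least $|X|-k$ arcs in $X$ correspond to edges of $F$. Each $y\in R$ is the tail of at least $c-\deg_Fy$ arcs that do not. Therefore $X$ has excess at least $(c-2)|R|+1-k$.

Let $x$ have $n_i$ neighbors on $P_i$. On $P_1$, their predecessors are in $R$. On $P_i$ with $i\ge2$, they are interior vertices, and both their predecessors and their successors are in $R$. So $|R\cap P_1|\ge n_1$, and $|R\cap P_i|\ge n_i+1$ for $i\ge2$, even if $n_i=0$. Thus $|R|\ge\deg_\Gamma x+k-1\ge c+k-1$, and the excess of $X$ is at least
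\[
c(c-2)+(c-3)(k-1).
\]
Since $c\ge4$, equality must hold throughout. Hence $k=1$, $|R|=\deg_\Gamma x=c$, the vertex $x$ has degree one in $F$, and the rest of $R$ has degree two. Also, every edge of $P_1$ at a vertex $y\in R$ is an arc out of $y$, and no edge of $P_1$ corresponds to two arcs. So no two vertices of $R$ are consecutive, and we can write
\[
P_1=x_1I_1x_2I_2\cdots x_cI_c,\qquad R=\{x_1,\dots,x_c\},\quad x_1=x,
\]
with nonempty segments $I_j$. The neighbors of $x_1$ are exactly the first vertices of $I_1,\dots,I_c$. The same description applies to every path obtained by rotations, since its set of reachable vertices is a subset of $R$ of size $c$.

Pivoting at the first vertex of $I_j$ brings $x_j$ to the front and reverses $I_1,\dots,I_{j-1}$. Bring $x_c$ to the front in two ways: directly, and by way of $x_{c-1}$. The segments $I_1,\dots,I_{c-2}$ are reversed once in the first case and twice in the second. The unique neighbor of $x_c$ in such a segment is thus both its first and its last vertex, and the segment is a single vertex. Applying this to a path that starts at $x_c$, whose first segment is $I_{c-1}$, shows that $I_{c-1}$ is a single vertex too. Consequently every $x_j$ has the same neighborhood, namely $I_1,\dots,I_{c-1}$ and the first vertex of $I_c$. This is a trap, a contradiction.
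\end{proof}

\section{First step: freezing the dense spots}\label{sec:freeze}

From here to the end of the proof of Theorem~\ref{thm:main}, we assume that $\mu_n=O(1)$. In particular $n\le m^{c^2}$.

Color the vertices red or blue by independent fair coins. Let $W$ be the set of red vertices with a blue in-neighbor in $\Gamma^{(3)}$. \emph{Hide} the arc with label $c$ of every vertex of $W$, and let $H_0$ consist of all other arcs. Since $c\ge4$, we have $\Gamma^{(3)}\subset H_0$.

Give each arc of $H_0$ to its tail, except that a blue tail passes a quarter of each of its first three arcs to the head. Every vertex then owns at least $3.25$ arcs. Hence
\begin{equation}\label{eq:own}
\text{every set $S$ meets at least $3.25|S|$ arcs of $H_0$.}
\end{equation}

In a subgraph $H$ of $\Gamma$, let $\partial Z$ be the set of outside neighbors of a vertex set $Z$. We call $Z$ \emph{clean} if every $x\in\partial Z$ satisfies two conditions:
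\begin{itemize}
\item exactly one arc joins $x$ to $Z$;
\item the ball of radius $100$ about $x$ in $H-Z$ induces a tree and contains no other vertex of $\partial Z$.
\end{itemize}
The \emph{halo} of $Z$ is the set of vertices within graph distance $101$ of $Z$. A union of clean sets with disjoint halos is clean.

Choose a maximal family of disjoint sets of size at most $K$ that are connected and have positive excess in $H_0$. Call them \emph{clusters}, let $B$ be their union, and put $H=H_0$. Now repeat the following.
\begin{itemize}
\item Reveal all hidden arcs whose head or tail is in $B$, and add them to $H$.
\item If an arc joins two clusters, merge them.
\item Otherwise, if $B$ is not clean in $H$, there is a connected set of at most $201$ vertices outside $B$ whose addition to one cluster, or to the union of two, raises the total excess. (It is a single vertex, a path, or a cycle with a path attached.) Add it, forming one cluster.
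\end{itemize}
Stop when neither of the last two rules applies. From now on $H$ and $B$ denote the final objects. Given the colors and everything revealed, the arcs that are still hidden are independent. The hidden head $f_c(w)$ is uniform among the vertices seen by $w$ that lie outside $B\cup\{f_1(w),\dots,f_{c-1}(w)\}$.

\begin{lemma}\label{lem:core}
Whp, either $\Gamma$ has a trap or all of the following hold.
\begin{enumerate}
\item[(a)] The set $B$ is clean in $H$ and has $O(1)$ vertices in each cell.
\item[(b)] There is a linear forest $F_B\subset H$ whose edges all meet $B$ and in which every vertex of $B$ has degree two.
\item[(c)] Every thin connected set $X$ of $H-B$ spans at most $1.01|X|$ arcs of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K_1=\max(K,201)$ and apply Lemma~\ref{lem:sparse} with $K'=6K_1c^2$. The size of a cluster is always at most $K_1$ times its excess. If all clusters have excess at most $c(c-2)$, the next cluster formed has size at most $2K_1c^2$, so its excess is again at most $c(c-2)$. All clusters therefore have size at most $2K_1c^2$, and (a) follows from Lemma~\ref{lem:sparse}(c).

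For (b), apply Lemma~\ref{lem:cover} to each cluster. All arcs meeting $B$ are in $H$, and the resulting paths are disjoint because $B$ is clean. Part (c) follows from the maximality of the initial family when $|X|\le K$, and from Lemma~\ref{lem:sparse}(b) otherwise.
\end{proof}

\begin{lemma}\label{lem:expand}
Assume property (c) of Lemma~\ref{lem:core}, and let $Z\supset B$ be clean in $H$. For $S\subset V\setminus Z$, put $N^*(S)=S\cup\bigl(N_H(S)\setminus(Z\cup\partial Z)\bigr)$. If $N^*(S)\cup\partial Z$ is thin, then $|N^*(S)|\ge3.1|S|$.
\end{lemma}

\begin{proof}
Consider a component $X$ of the graph formed by the arcs of $H-Z$ that meet $S$. Suppose that it has $s$ vertices in $S$, $k_1$ in $S\cap\partial Z$, and $k_2$ in $\partial Z\setminus S$. It contributes $|X|-k_2$ vertices to $N^*(S)$. By \eqref{eq:own} and cleanliness, it has at least $3.25s-k_1$ arcs.

If all of $X$ is within distance $100$ in $X$ of some vertex of $\partial Z$, then $X$ is a tree and $k_1+k_2=1$. In this case $|X|-k_2\ge3.25s$. Otherwise every vertex of $X\cap\partial Z$ starts a path of length $49$ in $X$. These paths are disjoint and each has at least $25$ vertices in $S$, so $k_1+k_2\le s/25$. Then
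\[
|X|-k_2\ge\frac{3.25s-k_1}{1.01}-k_2\ge3.1s .\qedhere
\]
\end{proof}

\section{Second step: a forest with few holes}\label{sec:forest}

\begin{lemma}\label{lem:forest}
There is a constant $\sigma>0$ such that, for every fixed $\eta\in(0,\sigma)$, wvhp $\Gamma^{(3)}$ contains a linear forest $F_0$ on $V$ with the following property. Every cell has at most $\eta m$ holes, and contains at least $\sigma m$ disjoint edges of $F_0$ with both ends in $W$.
\end{lemma}

We fix such a family of edges in each cell and call them \emph{connectors}. The forest $F_0$ is constructed without looking at the hidden arcs.

\begin{proof}
We use two known results. First, the $3$-out random graph on $n$ vertices is whp Hamiltonian \cite{BF}. Second, for all $D$ and $\zeta>0$, there are a radius $R$ and a rule with the following property \cite{NO} (see also \cite{EL}). In any graph with $N$ vertices, maximum degree at most $D$, and independent uniform marks on the vertices, the rule selects a matching whose expected size is within $\zeta N$ of the maximum. It decides on each edge from the marked $R$-neighborhood of that edge.

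The second result extends from matchings to subgraphs of maximum degree two, by Tutte's reduction. Take two copies of each vertex. For each edge $e=uv$, take two adjacent new vertices $e_u,e_v$, and join $e_u$ to the copies of $u$ and $e_v$ to the copies of $v$. Given a matching $M$ of the new graph, keep the edges $e$ for which both $e_u$ and $e_v$ are matched to copies. This gives a subgraph of maximum degree two with at least $|M|-|E|$ edges, where $E$ is the original edge set. Conversely, such a subgraph with $k$ edges gives a matching of size $|E|+k$.

Now consider the following rule.
\begin{enumerate}
\item Delete all edges at vertices of degree more than $D$.
\item Select locally a subgraph of maximum degree two whose expected size is within $\zeta n$ of the maximum.
\item Delete each selected edge independently with probability $\zeta$.
\item Delete the edges of every component that is a cycle or has more than $g$ vertices.
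\end{enumerate}
This rule has bounded radius and always produces a linear forest. In the $3$-out graph, each step loses at most $(\zeta+o(1))n$ edges in expectation, if $D$ and $g$ are large. For the last step, note that the expected number of cycles of length at most $g$ is bounded, and that a given path of length $g/2$ survives the third step with probability $(1-\zeta)^{g/2}$. So the expected number of holes at a given vertex is at most $8\zeta+o(1)$.

In $\Gamma^{(3)}$, every vertex sees $(1+o(1))m$ others, and each of these chooses it with probability $(3+o(1))/m$. Hence a ball of fixed radius about a vertex converges in total variation, uniformly over the vertex, to the same limit as in the $3$-out graph. This limit is the tree in which each vertex has three out-arcs and a Poisson$(3)$ number of in-arcs besides any arc from its parent. Let $F_0$ be the output of the rule on $\Gamma^{(3)}$. For small $\zeta$, each cell has at most $\eta m/2$ holes in expectation. The number of holes in a cell depends on the choices and marks of $O(m)$ vertices. Because of the first step, changing those of one vertex changes it by $O(1)$. (These constants depend on $\eta$.) McDiarmid's bounded differences inequality gives the bound on holes.

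Call $u$ a \emph{hub} of its cell $Q$ if the following hold in $\Gamma^{(3)}$. The vertex $u$ is red and has exactly one in-neighbor, which is blue. Its three out-neighbors are red and lie in $Q$, and each has exactly one in-neighbor besides $u$, which is blue. The stars formed by the hubs and their out-neighbors are disjoint and lie in $W$. A given vertex is a hub with probability bounded away from zero, and changing the color and choices of one vertex changes the number of hubs by $O(1)$. So wvhp every cell has at least $2\sigma m$ hubs, for a constant $\sigma$ independent of $\eta$. A hub of degree two in $F_0$ uses an edge of its star, and this supplies the connectors.
\end{proof}

\section{Third step: building jumpers}\label{sec:jumpers}

A \emph{jumper} for a cell $Q$ is a set $J$ of at most $\log^{2d+5}m$ vertices, together with disjoint sets of \emph{ports} $\Pi_1,\Pi_2\subset J\cap W$, such that:
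\begin{itemize}
\item for all $y_1\in\Pi_1$ and $y_2\in\Pi_2$, the graph $H_0[J]$ has a Hamilton path from $y_1$ to $y_2$;
\item each $\Pi_i$ has at least $2\lceil\log^2m\rceil$ vertices in every cell within distance $\log^2m$ of $Q$.
\end{itemize}

\begin{lemma}\label{lem:jumpers}
Wvhp, every cell has at least $\sqrt m$ jumpers that are clean in $H_0$ and have disjoint halos.
\end{lemma}

We build each jumper from two \emph{ladders}. A ladder consists of a path $z_0z_1\cdots z_{2k}$, its \emph{chain}, and internally disjoint paths, its \emph{threads}, whose interiors avoid the chain. The threads join $z_{2j}$ to $z_{2j+3}$ for $0\le j\le k-2$, and $z_{2k-2}$ to $z_{2k}$.

A ladder has a Hamilton path from $z_1$ to any $z_{2i}$. To see this, write $\sim$ for a thread. For $i=0$, the two strands
\[
z_1z_2\sim z_5z_6\sim z_9z_{10}\cdots\qquad\text{and}\qquad z_0\sim z_3z_4\sim z_7z_8\cdots
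\]
end at $z_{2k-2}$ and $z_{2k}$, in some order, and the last thread joins them. For $i\ge1$, start with $z_1z_0\sim z_3$ and use induction on the ladder with chain $z_2\cdots z_{2k}$. (If $k=1$, take $z_1z_0\sim z_2$.)

Joining the vertices $z_1$ of two disjoint ladders by one more thread therefore gives a graph with a Hamilton path from any even-indexed vertex of one chain to any even-indexed vertex of the other. Every chain vertex is then an endpoint of exactly one thread.

To find this structure, we explore arcs with labels $1$ and $2$. A vertex is \emph{visited} if it is a starting vertex or an end of an explored arc. A \emph{collision} is an explored arc whose two ends had already been visited.

\begin{lemma}\label{lem:steer}
There is an odd constant $b$ with the following property. Suppose that an exploration of out-arcs has visited at most $m^{0.9}$ vertices. Let $A$ be a set of visited vertices in one cell, whose out-arcs are unexplored, with $\log^3m\le|A|\le m^{0.7}$. Let $Q'$ be that cell or an adjacent one. Explore the arcs with labels $1$ and $2$ from $A$ for $b$ generations, abandoning a branch at any collision. Then wvhp the last generation has at least $2^{0.99b}|A|$ vertices in $Q'$.
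\end{lemma}

\begin{proof}
Let $P$ be the transition matrix of simple random walk on $G_n(r)$, and let $\pi$ be its reversible measure, which is uniform up to a factor $1+o(1)$. The function $P^j\mathbf 1_{Q'}$ is supported on $O(j^d)$ cells. By the Cauchy--Schwarz inequality,
\[
\langle\mathbf 1_{Q'},P^{2j}\mathbf 1_{Q'}\rangle_\pi=\|P^j\mathbf 1_{Q'}\|_\pi^2\ge\frac{\pi(Q')}{Cj^d}.
\]
One step from $v\in A$ reaches each vertex of $Q'\setminus\{v\}$ with probability at least $1/(2m)$. So a walk from $v$ is in $Q'$ at time $b=2j+1$ with probability $\Omega(b^{-d})-o(1)$.

Treat the vertices of $A$ one at a time. Given the past, the tree grown from $v$ agrees with a binary branching random walk with probability $1-o(1)$. Its number of last-generation vertices in $Q'$ is at most $2^b$, and has conditional mean at least $2\cdot2^{0.99b}$ if $b$ is a large constant. Apply Azuma's inequality.
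\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jumpers}]
We associate a candidate jumper with each pair of starting vertices in $Q$.

\emph{The chains.} From a starting vertex, explore $t_0=\lceil4\log_2\log m\rceil$ generations. If there is no collision, at least $\log^4m$ leaves lie in $O(t_0^d)$ cells, so some cell has at least $\log^3m$ of them. From that cell, follow a tour of $O(\log^{2d}m)$ cells that includes all cells within distance $\log^2m$ of $Q$. Stay in each cell for $\lceil\log^3m\rceil$ consecutive stages. At each stage apply Lemma~\ref{lem:steer} and retain $\lceil\log^3m\rceil$ vertices.

Tracing back from a last vertex, and dropping that vertex if the length is odd, gives a directed path $z_0\cdots z_{2k}$. This is the chain. Since $b$ is odd, each cell of the tour contains at least $(\log^3m)/3$ of its even-indexed vertices. Such a vertex is in $W$ if it is red and its predecessor is blue, so wvhp there are enough ports. Only polylog arcs have been explored.

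\emph{The threads.} Choose $t\equiv t_0\pmod b$ with $2^t=\Theta(m^{0.6})$. Let $z,z'$ be two chain vertices that are to be joined by a thread. They lie in cells at distance $O(1)$. A \emph{route} is a path from $z$ to $z'$ formed by two directed paths, from $z$ and from $z'$, to a common last vertex. Each of them must consist of the arc with label $3$ followed by $t+1$ arcs with labels in $\{1,2\}$. The interior of a route must avoid the two trees explored for this candidate. Choose each thread uniformly among the routes, independently of the others. The candidate fails if any part of the construction is impossible.

\emph{Two candidates.} Consider two candidates $J,J'$ with four distinct starting vertices. We claim that, with probability at least $1-m^{-0.9}$, both are jumpers, are clean, and have disjoint halos.

With probability $1-m^{-1+o(1)}$, the four chain explorations succeed without any collision. They then form a forest $\cT$ of four disjoint trees, on which we condition.

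Fix a pair $z,z'$ to be joined. Explore their arcs with label $3$ and $t_0$ further generations. With probability $1-m^{-1+o(1)}$ there is no collision, and each side has at least $\log^3m$ leaves in some cell at distance $O(t_0)$. Using Lemma~\ref{lem:steer}, steer both populations to the cell of $z$ and keep them there until generation $t$. Wvhp each then has at least $2^{0.99(t-t_0)}\ge m^{0.59}$ vertices in that cell. The arcs with label $1$ from the first population wvhp reach $\Omega(m^{0.59})$ distinct unvisited vertices of the cell. Those from the second wvhp hit these vertices $\Omega(m^{0.18})$ times. Hence, with probability $1-m^{-1+o(1)}$, every pair to be joined has at least $m^{0.17}$ routes.

Take routes for two different pairs. Consider the subgraph of $\Gamma$ induced by the vertices within graph distance $300$ of these routes or of $\cT$. Delete the arcs of $\cT$ and identify all its vertices. The resulting connected multigraph has cycle rank (arcs minus vertices plus one) at least two. Call the two routes \emph{bad} if the rank is at least three. This is the case if their interiors meet each other or meet $\cT$.

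The two routes are specified by four words in $\{1,2\}^{t+1}$, which can be chosen in $O(m^{2.4})$ ways. For fixed words, explore the four directed walks and then the neighborhood above, following both in-arcs and out-arcs. The cycle rank is the number of collisions. As long as degrees are at most $\log^2m$, only polylog vertices are visited. There are then polylog opportunities for a collision, each of conditional probability $m^{-1+o(1)}$. So three collisions occur with probability $m^{-3+o(1)}$.

Apart from the negligible event that Lemma~\ref{lem:sparse}(a) fails, the expected number of bad pairs of routes is therefore at most $m^{-0.6+o(1)}$. When there are enough routes, a given pair is selected with probability at most $m^{-0.34}$. Altogether, with probability $1-m^{-0.94+o(1)}$, all threads exist and no two of them are bad.

On this event the threads are internally disjoint and avoid $\cT$, so $J$ and $J'$ are disjoint jumpers. Suppose that their halos meet or that one of them is not clean. Then there is a subgraph with fewer than $300$ arcs, none in a chain or thread, of one of two kinds:
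\begin{itemize}
\item a path that meets $J\cup J'$ exactly in its two ends;
\item a cycle with a (possibly trivial) path attached, which meets $J\cup J'$ exactly in the far end of that path.
\end{itemize}
This subgraph touches the interiors of at most two threads. Its path (in the first case) or cycle (in the second) is not contained in $\cT$, because each tree of $\cT$ meets $J\cup J'$ exactly in its chain. So it raises the cycle rank, and some two threads are bad. This contradiction proves the claim.

\emph{Concentration.} Let $N_Q$ be the largest number of jumpers for $Q$ that are clean in $H_0$ and have disjoint halos. Take $\lceil m^{0.6}\rceil$ disjoint pairs of starting vertices, and discard both members of every pair of candidates for which the conclusion of the claim fails. This shows that $\EE N_Q\ge m^{0.6}/2$.

The variable $N_Q$ depends on the colors and choices of $m^{1+o(1)}$ vertices. Changing those of one vertex alters $O(1)$ arcs of $H_0$ and $O(1)$ memberships in $W$. It thus affects $O(1)$ members of any family with disjoint halos. By McDiarmid's inequality, $\PP(N_Q<\sqrt m)\le\exp(-m^{0.2-o(1)})$.
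\end{proof}

\section{Fourth step: thinning out the holes}\label{sec:thin}

Condition on the colors, on $H$ and on $F_0$. Assume that $H$ has maximum degree at most $\log^2m$, that (a)--(c) of Lemma~\ref{lem:core} hold, and that the conclusions of Lemmas~\ref{lem:forest} and~\ref{lem:jumpers} hold. The constant $\eta$ will be chosen below. None of these conditions involves the arcs that are still hidden, and whp they all hold unless $\Gamma$ has a trap. Our goal is to find a Hamilton cycle wvhp.

Put $q=\lceil\log^{d+2}m\rceil$. Choose greedily $q$ jumpers for each cell, with halos disjoint from each other and from the halo of $B$ in $H$. This is possible because halos have polylog size, so only polylog of the $\sqrt m$ jumpers of a cell are excluded. Arcs of $H\setminus H_0$ lie in the halo of $B$. Hence the chosen jumpers are clean in $H$, with the same halos, and the last arcs of their ports are still hidden.

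At any time, let $U$ be the union of the jumpers not yet used, and put $Z=B\cup U$. The set $Z$ is clean in $H$, and $Z\cup\partial Z$ has polylog vertices in each cell. A linear forest $F$ is \emph{admissible} if it has vertex set $V\setminus U$, consists of revealed edges, and contains $F_B$. To obtain the first admissible forest, delete from $F_0$ the vertices of $U$ and all edges that meet $Z\cup\partial Z$, and add $F_B$.

A vertex is \emph{spoilt} if at least one of the following holds:
\begin{itemize}
\item it belongs to the initial set $Z\cup\partial Z$;
\item it is an end of $F$, or is incident with an edge of $F\triangle F_0$;
\item it is in $W$ and its last arc has been revealed.
\end{itemize}
Initially each cell has at most $2\eta m$ holes and at most $2\eta m$ spoilt vertices.

\begin{lemma}\label{lem:move}
There are constants $\eps\in(0,\sigma/4)$ and $C_1$, independent of $\eta$, with the following property. Let $F$ be admissible, with at most $\eps m$ spoilt vertices in each cell. Let $S_0$ be a nonempty set of ends in a cell $Q$, and let $L\ge C_1\log(m/|S_0|)$. Then there are a cell $Q'$ within distance $L$ of $Q$ and a set $Y\subset Q'$ of at least $\eps m$ vertices of degree two in $F$ such that, for each $y\in Y$, some admissible forest $F_y$ satisfies:
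\begin{enumerate}
\item[(a)] $F_y\triangle F$ has at most $L$ edges, all in cells within distance $L$ of $Q$;
\item[(b)] $y$ has degree one in $F_y$, and so does every vertex outside $S_0$ that has degree one in $F$;
\item[(c)] the numbers of holes per cell in $F_y$ are obtained from those in $F$ by transferring one hole from $Q$ to $Q'$.
\end{enumerate}
\end{lemma}

We call the passage from $F$ to $F_y$ a \emph{move}, with \emph{target} $y$ and \emph{target set} $Y$.

\begin{proof}
Perform rotations in $H$ with pivots outside $Z\cup\partial Z$. They never delete an edge of $F_B$, so they preserve admissibility. Let $\tau=\lceil C\log(m/|S_0|)\rceil$ for a large constant $C$. The set $S_\tau$ lies within distance $O(\tau)$ of $Q$.

Suppose first that, for some $t\le\tau$, a vertex $x\in S_t$ is adjacent to a permitted pivot $w\notin S_t$ that is isolated in $F$. Bring the hole to $x$ and add $xw$. Let $Q'$ be the cell of $w$. It has at least $(\sigma-\eps)m-O(\tau)\ge\eps m$ connectors whose ends were unspoilt and have not been touched by these changes. Deleting any one of them, with $y$ as one of its ends, gives a suitable forest $F_y$.

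Otherwise Lemma~\ref{lem:posa} gives
\[
N^*(S_t)\subset S_{t+1}\cup N_F(S_{t+1})\qquad\text{for all }t<\tau .
\]
Suppose that $S_\tau$ has fewer than $2\eps m$ vertices in every cell. For small $\eps$, all the sets $N^*(S_t)\cup\partial Z$ are then thin, so Lemma~\ref{lem:expand} yields $3|S_{t+1}|\ge3.1|S_t|$. It follows that
\[
(31/30)^\tau|S_0|\le|S_\tau|=O(\tau^dm),
\]
which is false for large $C$. So some cell $Q'$ contains at least $2\eps m$ vertices of $S_\tau$. Let $Y$ consist of those that are not ends of $F$, and let $F_y$ be a forest reached by rotations. Taking $C_1$ large in terms of $C$ gives (a).
\end{proof}

\begin{lemma}\label{lem:thin}
If $\eta$ is small enough, then wvhp we can reach an admissible forest with at most $2\log^{d+1}m$ holes and at most $\eps m/2$ spoilt vertices in each cell. No jumper is used, and no hidden arc of a port is revealed.
\end{lemma}

\begin{proof}
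We work in phases $h=\eta m,\eta m/2,\eta m/4,\dots$, as long as $h\ge\log^{d+1}m$. Phase $h$ starts with at most $2h$ holes per cell. As long as some cell $Q$ has more than $h$ holes, we make a \emph{trial} at $Q$, as described below. We abort if a cell has more than $\eps m/2$ spoilt vertices. Put
\[
L=\lceil C_1\log(4m/h)\rceil,\qquad\nu=(2L+1)^d .
\]

\emph{Finding many useful pairs.} A \emph{run} is a sequence of at most $2\nu+1$ moves out of $Q$, starting from the current forest $F$. In each move, $S_0$ consists of all ends in $Q$ other than the earlier targets of the run. Since $\nu=o(h)$, we always have $|S_0|\ge h/4$. A run spoils only $o(m)$ vertices, so Lemma~\ref{lem:move} applies at every move. At the end of a run, its targets are distinct vertices of degree one.

Call two vertices of one cell a \emph{useful pair} if they are targets of some run and lie on different paths of the forest it produces. That forest is a \emph{witness} for the pair. We claim that some cell within distance $L$ of $Q$ contains at least $\eps^2m^2/4$ useful pairs.

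Call a vertex \emph{poor} if it is in fewer than $\eps m/2$ useful pairs. If the claim fails, every target set contains a poor vertex. So there is a run of $2\nu+1$ moves whose targets are all poor. These targets lie in at most $\nu$ cells, so three of them share a cell. Let $x_1,x_2$ be the first two, and let $Y$ be the target set from which the third was chosen. For any $y\in Y$, the distinct vertices $x_1,x_2,y$ have degree one in the corresponding forest. They cannot all be on the same path, so $y$ forms a useful pair with $x_1$ or with $x_2$. Since $|Y|\ge\eps m$, one of $x_1,x_2$ is not poor. This contradiction proves the claim.

\emph{A trial.} Take a cell given by the claim, and fix a witness for each of its useful pairs. The cell has at least $\sigma m/2$ connectors with unspoilt ends, and each witness differs from $F$ in polylog edges. By averaging, one such connector $uu'$ is present, with both ends of degree two, in the witnesses of at least half of the pairs.

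Consider one of these pairs $\{x,y\}$, and delete $uu'$ from its witness. Now $u,u'$ are ends of different paths, and so are $x,y$. Moreover, no two paths link $\{u,u'\}$ to $\{x,y\}$, since $x$ and $y$ were on different paths before the deletion. So at most one path links these two sets. Hence at least one of $\{ux,u'y\}$ and $\{uy,u'x\}$ can be added without creating a cycle.

Reveal $f_c(u)$ and $f_c(u')$. The trial \emph{succeeds} if these arcs give such an addition for one of the pairs. In that case we replace $F$ by the resulting forest, which has two holes fewer. Otherwise $F$ is unchanged. Only $O(m)$ pairs contain an earlier choice of $u$ or $u'$, so the conditional probability of success is at least
\[
\frac{\eps^2m^2/8-O(m)}{(2m)^2}\ge p:=\frac{\eps^2}{40}.
\]

\emph{The process does not abort.} Fix a cell $Q_0$. During phase $h$, let $\theta=1/(10(2\nu+1)L)$, and let $\Phi$ be the sum, over all holes, of $e^{-\theta D}$, where $D$ is the distance from the cell of the hole to $Q_0$. At the start of the phase, $\Phi=O(h\theta^{-d})$.

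Consider a successful trial at a cell at distance $D$ from $Q_0$. Its moves increase $\Phi$ by at most
\[
(2\nu+1)(e^{\theta L}-1)e^{-\theta D}\le e^{-\theta D}/5 .
\]
The two holes removed contribute at least $2e^{-\theta(D+L)}\ge1.8e^{-\theta D}$. So every success decreases $\Phi$, and it does so by at least $1/2$ when $D\le L$.

Only trials with $D\le L$ affect $Q_0$. At most $O(h(\nu L)^d)$ of them succeed, and each changes $O(\nu L)$ edges. Summing over the phases, both the number of these successes and the number of vertices of $Q_0$ touched by their edge changes are at most
\[
\sum_hO\bigl(h\log^{(d+1)^2}(m/h)\bigr)\le\sqrt\eta\,m
\]
when $\eta$ is small.

Each trial that reveals a connector of $Q_0$ succeeds with conditional probability at least $p$. Since at most $\sqrt\eta\,m$ of them succeed, wvhp there are at most $2\sqrt\eta\,m/p$ of them. Thus $Q_0$ never has more than $(2\eta+\sqrt\eta+4\sqrt\eta/p)m$ spoilt vertices, and this is less than $\eps m/2$ for small $\eta$. A union bound over $Q_0$ shows that wvhp all phases are completed. Ports are spoilt from the start, so their hidden arcs are never revealed.
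\end{proof}

\section{Final step: proofs of Theorems~\ref{thm:main} and~\ref{thm:two}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:poisson}, it suffices to prove that the probability of having neither a trap nor a Hamilton cycle tends to zero. Along a subsequence with $\mu_n\to\infty$ there is whp a trap. We may therefore assume that $\mu_n=O(1)$, and start from the forest given by Lemma~\ref{lem:thin}.

Order the cells as $Q_1,\dots,Q_M$, with consecutive cells adjacent. List the jumpers in the same order as $J_1,\dots,J_s$, where $s=qM$. Deleting a connector with unspoilt ends creates two holes in its cell, and each cell has fewer than $q$ holes at present. So we can arrange that $Q_1\cup\dots\cup Q_i$ has $2qi$ or $2qi+1$ holes for every $i$. The total is even, and hence equals $2s$. List the holes in cell order as $e_1,\dots,e_{2s}$. Then $e_{2j-1}$, $e_{2j}$ and (for $j<s$) $e_{2j+1}$ lie in the cell of $J_j$ or in adjacent cells. We keep track only of the cell of each hole, as in Lemma~\ref{lem:move}(c).

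We use the jumpers in order. Before step $j$, the holes are $e_{2j},\dots,e_{2s}$ and one \emph{stray} hole, which is within distance $O(\log m)$ of the cell of $J_j$. At the start, the stray hole is $e_1$. Each step changes polylog edges within polylog distance of the cell of its jumper. The whole procedure therefore spoils only polylog further vertices per cell, and Lemma~\ref{lem:move} always applies.

To \emph{dock} a hole at a port set $\Pi_i$ of $J_j$, apply Lemma~\ref{lem:move} with $S_0$ consisting of a single end in the cell of the hole. Choose this end to be different from the vertices already docked in the present step. This is possible because each of those carries exactly one hole.

The target set $Y$ lies in a cell within distance $O(\log m)$ of the cell of $J_j$. Reveal the hidden arcs of $\lceil\log^2m\rceil$ ports of $\Pi_i$ in that cell, not used before. Each hits $Y$ with probability at least $\eps/3$, independently. So wvhp one of them hits some $y\in Y$, and we pass to $F_y$. Now $y$ has degree one and is adjacent to a port of $\Pi_i$. By Lemma~\ref{lem:move}(b), the vertices docked earlier in the step still have degree one.

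In step $j<s$, dock the stray hole at $\Pi_1$, and then $e_{2j}$ and $e_{2j+1}$ at $\Pi_2$. This gives distinct vertices $x_1,x_2,x_3$ of degree one. At least one of $x_2,x_3$ is not on the path of $x_1$. Join it to $x_1$ through the two arcs from the ports and a Hamilton path of $J_j$ between those ports. The jumper $J_j$ is now used, and the new forest is admissible. The hole at the remaining vertex becomes the stray hole. It is one move away from the original cell of $e_{2j}$ or $e_{2j+1}$, so the required distance bound holds for step $j+1$.

Before step $s$ there are only two holes, so the forest is a Hamilton path of $V\setminus J_s$. Dock one hole at $\Pi_1$ and the other at $\Pi_2$. A Hamilton path of $J_s$ between the two ports then closes a Hamilton cycle of $\Gamma$. There are polynomially many dockings, so wvhp all of them succeed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
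Since $\mu_n\to\infty$, whp there is a trap and hence no Hamilton cycle. For $2$-connectivity, note that Lemma~\ref{lem:sparse}(a)--(c) applies. Fix a vertex $v$ to be removed. For $u\ne v$, let $A_t$ be the set of vertices reachable from $u$ by directed paths of length at most $t$ in $\Gamma^{(3)}-v$.

The set $A_{t+1}$ is connected and spans at least $2|A_t|$ arcs. If it is thin and larger than $K$, then $|A_{t+1}|\ge1.9|A_t|$. So there are two possibilities. Either $\bigcup_tA_t$ has at most $K$ vertices and positive excess, in which case we call $u$ \emph{stuck}, or $A_t$ is not thin for some $t=O(\log m)$. By Lemma~\ref{lem:sparse}(a) and (c), each cell has at most polylog stuck vertices.

Call the intersection of a cell with a component of $\Gamma^{(3)}-v$ \emph{heavy} if it has at least $m^{0.9}$ vertices. The component of a vertex that is not stuck has more than $\kappa m$ vertices in a cell at distance $O(\log m)$. The non-stuck vertices of a cell therefore lie in $O(\log^dm)$ components, and every cell contains a heavy set.

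Given $\Gamma^{(3)}$, two disjoint heavy sets in equal or adjacent cells are joined by an arc with label $4$ with probability $1-\exp(-\Omega(m^{0.8}))$. Hence whp, for all $v$ simultaneously, the non-stuck vertices lie in a single component of $\Gamma-v$.

Any other component $S$ is thin and spans at least $(c-1)|S|$ arcs, so $|S|\le K$. Also $|S|\ge c$, and all $c|S|$ arcs with tails in $S$ stay in $S\cup\{v\}$. So $S$ or $S\cup\{v\}$ is a connected set of bounded size with excess at least $c(c-1)-1$. By \eqref{eq:excess}, such a set exists with probability $O(nm^{-c(c-1)})=o(1)$.
\end{proof}

\end{document}
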